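# Quasi-uniform digital sequences with optimal $L_p$-discrepancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequence in $[0,1)^d$ is quasi-uniform if the covering radius and the separation radius of its initial segments stay comparable. We construct explicit quasi-uniform digital $(t,d)$-sequences in every dimension, in every prime base and of every order. The property holds for all coordinate projections and all blocks of consecutive terms. In base 2 and for order at least 2, the same sequences have $L_p$-discrepancy of optimal order for all $1<p<\infty$. We also show that the sequences of Sobol' and Faure fail to be quasi-uniform in every dimension $d\ge2$, and that a triangular scrambling repairs this without changing $t$.

*Keywords:* quasi-uniformity, separation radius, higher order digital sequences, $L_p$-discrepancy, scrambling

*MSC 2020:* Primary 11K31, 11K38; Secondary 52C17, 65C05

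## 1 Background

Let $\mathcal P$ consist of $N\ge2$ points $\boldsymbol x_0,\dots,\boldsymbol x_{N-1}$ in $[0,1]^d$. Its $L_p$-discrepancy $L_p(\mathcal P)$ is the $L_p$-norm on $[0,1]^d$ of
$$\boldsymbol y\mapsto N^{-1}\#\{n:\boldsymbol x_n\in[\boldsymbol 0,\boldsymbol y)\}-y_1\cdots y_d .$$
Its covering radius and its separation radius are
$$h(\mathcal P)=\sup_{\boldsymbol y\in[0,1]^d}\min_n|\boldsymbol y-\boldsymbol x_n|_\infty,\qquad q(\mathcal P)=\tfrac12\min_{n\ne n'}|\boldsymbol x_n-\boldsymbol x_{n'}|_\infty .$$
The discrepancy controls the error of quasi-Monte Carlo integration. The two radii control the error and the stability of scattered data approximation [17].

We write $A\ll B$ if $A\le CB$, where $C$ may depend on fixed parameters such as the dimension, the base, the order, the quality parameter and $p$. We write $A\asymp B$ if also $B\ll A$.

Comparing volumes gives $h(\mathcal P)\gg N^{-1/d}$ and $q(\mathcal P)\ll N^{-1/d}$. An infinite sequence is called *quasi-uniform* if $h/q$ is bounded on its initial segments, that is, if both radii are of order $N^{-1/d}$. Greedy packing produces such sequences [14].

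Digital $(t,d)$-sequences, such as those of Sobol', Faure and Niederreiter, satisfy $L_\infty\ll N^{-1}(\log N)^d$; see [6, 12]. Proinov [13] showed, building on work of Roth and Schmidt, that for $p>1$ every sequence satisfies
$$L_p\gg N^{-1}(\log N)^{d/2}\quad\text{for infinitely many }N. \tag{1}$$
Dick, Hinrichs, Markhasin and Pillichshammer [4] attained this order for all $1<p<\infty$ with order 2 digital sequences.

Digital $(t,d)$-sequences have covering radius of the right order, so the difficulty lies in the separation. On numerical evidence, Sobol' and Shukhman [15] suggested that Sobol' points are separated at the scale $N^{-1/d}$. Goda [8] disproved this for $d=2$. Dick, Goda and Suzuki [3] found further counterexamples, an algebraic criterion for separation, and quasi-uniform digital *nets* in the plane. Goda, Hofer and Suzuki [9] ruled out the Halton sequences and some of their polynomial analogues. Positive results for lattices and Kronecker sequences are given in [2].

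These papers leave open whether a digital $(t,d)$-sequence with $d\ge2$ can be quasi-uniform. We are also not aware of an earlier quasi-uniform sequence of any kind that attains the order in (1) for $d\ge2$.

## 2 Quasi-uniform sequences

Let $\|x\|$ be the distance from $x$ to the nearest integer, and let $[d]=\{1,\dots,d\}$. For a sequence $(\boldsymbol x_n)_{n\ge0}$ and a nonempty set $u\subseteq[d]$, consider the condition
$$\max_{j\in u}\|x_{n,j}-x_{n',j}\|\gg|n-n'|^{-1/|u|}\qquad\text{for all }n\ne n'. \tag{2}$$
It is stronger than the separation of initial segments, since it uses the metric of the torus and involves only the difference of the indices. Our main result is the following. The digital terminology is recalled in Section 3.

**Theorem 2.1.** *Let $b$ be a prime and let $d,\alpha\in\mathbb N$. For some $t$ there is an explicit order $\alpha$ digital $(t,d)$-sequence over $\mathbb F_b$ in $[0,1)^d$ that satisfies (2) for every nonempty $u\subseteq[d]$. Every set $\mathcal P$ of $N\ge2$ consecutive terms of this sequence has the following properties.*

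1. *Its projection $\mathcal P_u$ to any nonempty set $u$ of coordinates satisfies $h(\mathcal P_u)\asymp q(\mathcal P_u)\asymp N^{-1/|u|}$.*
2. *$L_\infty(\mathcal P)\ll N^{-1}(\log N)^d$.*
3. *If $b=2$ and $\alpha\ge2$, then $L_p(\mathcal P)\ll N^{-1}(\log N)^{d/2}$ for all $1\le p<\infty$.*

The order in part 1 is optimal, and by (1) so is the order in part 3 for $p>1$. The constant in (2) is explicit but very small, and we make no attempt to optimize it. The proof is given in Sections 4.3 and 5.2.

## 3 Digital sequences and their scramblings

Let $\mathcal V$ be the space of finitely supported sequences $v=(v_1,v_2,\dots)$ over $\mathbb F_b=\{0,\dots,b-1\}$. Let $\operatorname{len}v$ be the position of the last nonzero entry, with $\operatorname{len}0=0$, and put $\mathcal V_m=\{v:\operatorname{len}v\le m\}$. The integer $n=\sum_kn_kb^{k-1}$ has the digit vector $\vec n=(n_1,n_2,\dots)\in\mathcal V$.

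Let $C_1,\dots,C_d$ be $\mathbb N\times\mathbb N$ matrices over $\mathbb F_b$. We regard the $k$-th row $c_{j,k}$ of $C_j$ as a linear form on $\mathcal V$. These matrices generate the *digital sequence*
$$x_{n,j}=\sum_{k\ge1}c_{j,k}(\vec n)\,b^{-k}\in[0,1].$$
The digits of $x_{n,j}$ always mean the digits in this formula.

For a finite set $A\subset\mathbb N$, let $\mu_\alpha(A)$ be the sum of its $\min(\alpha,|A|)$ largest elements. Following Dick [1], the sequence is an *order $\alpha$ digital $(t,d)$-sequence* if the rows $c_{j,k}$, $j\in[d]$, $k\in A_j$, are linearly independent on $\mathcal V_m$ whenever
$$\mu_\alpha(A_1)+\dots+\mu_\alpha(A_d)\le\alpha m-t .$$
For $\alpha=1$ we omit the order.

A *triangular scrambling* replaces each $C_j$ by $L_jC_jU$, where the $L_j$ are lower triangular, $U$ is upper triangular, and all diagonal entries are nonzero; see [11] and [7]. The left factor preserves the span of the first $k$ rows, and $U$ maps each $\mathcal V_m$ onto itself. Hence a digital $(t,d)$-sequence keeps its parameter $t$.

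We call a digital sequence *$b$-adically separated on $u$* if there is an integer $a\ge0$ such that, for all $\ell\in\mathbb N$ and all nonzero $v\in\mathcal V$,
$$c_{j,k}(v)=0\ \text{ for all }j\in u,\ k\le\ell\quad\Longrightarrow\quad\operatorname{len}v>|u|\ell-a. \tag{3}$$
This is a version for cubes of the admissibility condition used by Levin [10]. Triangular scramblings preserve (3), with the same $a$.

**Theorem 3.1.** *Let $\mathcal S$ be a digital $(t,d)$-sequence over $\mathbb F_b$, and let $\mathcal U$ be a family of nonempty subsets of $[d]$. The following are equivalent.*

1. *$\mathcal S$ is $b$-adically separated on every $u\in\mathcal U$.*
2. *Some triangular scrambling of $\mathcal S$ satisfies (2) for all $u\in\mathcal U$.*
3. *Some triangular scrambling of $\mathcal S$ has quasi-uniform projections to all $u\in\mathcal U$.*

To describe the classical sequences, identify $v\in\mathcal V$ with the polynomial $\sum_kv_kX^{k-1}$. Let $\pi_1,\dots,\pi_d\in\mathbb F_b[X]$ be distinct monic irreducible polynomials of degrees $e_1,\dots,e_d$. We say that a digital sequence is of *Niederreiter type* if, for all $j$ and $i$, the first $ie_j$ rows of $C_j$ vanish at $v$ exactly when $\pi_j^i$ divides $v$.

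For an explicit example, write $v=\sum_{i\ge0}a_i\pi_j^i$ with $\deg a_i<e_j$, and let $C_jv$ list the $e_j$ coefficients of $a_0$, then those of $a_1$, and so on. The sequences of Sobol', Faure and Niederreiter are also of this type; see [16] and [6, Chapter 8]. For the first two, $C_1$ is the identity matrix, $\pi_1=X$ and $\pi_2=X-1$.

**Theorem 3.2.** *Let $\mathcal S$ be of Niederreiter type.*

1. *Some triangular scrambling of $\mathcal S$ satisfies (2) for all nonempty $u\subseteq[d]$, and all its projections are quasi-uniform.*
2. *Suppose that $d\ge2$, that $C_1$ is the identity matrix, and that $\pi_1=X$ and $\pi_2=X-1$. Put $E=\operatorname{lcm}(e_1,\dots,e_d)$. Then, for infinitely many $N$, the first $N$ terms of $\mathcal S$ have separation radius at most $bN^{-1/(d-1/E)}$. In particular, $\mathcal S$ itself is not quasi-uniform.*

Part 2 covers the Sobol' and Faure sequences in all dimensions $d\ge2$. The failure of quasi-uniformity in special cases is due to [3, 8, 9].

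We shall need two standard facts. The first goes back to Niederreiter, and the second is due to Dick [1].

**Proposition 3.3.** *A sequence of Niederreiter type is a digital $(t,d)$-sequence with $t=\sum_j(e_j-1)$. It satisfies (3) for every $u$, with $a=t$.*

*Proof.* Suppose that $p_1+\dots+p_d\le m-t$, and round each $p_j$ up to the next multiple $i_je_j$ of $e_j$. Then $\sum_j i_je_j\le m$. The common kernel in $\mathcal V_m$ of the rows $c_{j,k}$, $k\le i_je_j$, consists of the multiples of $\prod_j\pi_j^{i_j}$. Its codimension is $\sum_ji_je_j$, so these rows are independent.

A vector $v$ as in (3) is divisible by $\prod_{j\in u}\pi_j^{\lfloor\ell/e_j\rfloor}$. Hence $\operatorname{len}v=\deg v+1>|u|\ell-t$. ∎

*Interlacing* turns a digital sequence in dimension $\alpha d$ into one in dimension $d$. For $1\le i\le\alpha$, row $\alpha(k-1)+i$ of the $j$-th new matrix is $c_{\alpha(j-1)+i,\,k}$.

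**Proposition 3.4.** *Interlacing a digital $(t,\alpha d)$-sequence gives an order $\alpha$ digital $(\alpha t+d\binom\alpha2,d)$-sequence. For $\beta\le\alpha$, an order $\alpha$ digital $(t,d)$-sequence is also an order $\beta$ digital $(\lceil\beta t/\alpha\rceil,d)$-sequence.*

*Proof.* Let $A$ be a set of row indices of one new matrix. Let $p_i$ be the largest row index that it uses in the $i$-th component, or $0$ if there is none. Then $\mu_\alpha(A)\ge\alpha\sum_ip_i-\binom\alpha2$, which gives the first claim. The second follows from $\mu_\alpha\le(\alpha/\beta)\mu_\beta$. ∎

## 4 Lower bounds

Condition (3) keeps points with many common digits apart. Two real numbers can nevertheless be close without sharing digits, because of a long carry. We use the linear relations among the rows to build in parity checks that detect such carries.

### 4.1 Some auxiliary results

A finite string over $\mathbb F_b$ is a *step* if it has the form $(0,\dots,0,\varepsilon,\dots,\varepsilon)$ with $\varepsilon\ne0$. Either part may be empty. All differences of digits are taken in $\mathbb F_b$.

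**Lemma 4.1.**

1. *Let $x,x'\in[0,1]$ have digits $\xi_k,\xi'_k$. If $\|x-x'\|<b^{-L}$, then $(\xi_k-\xi'_k)_{k\le L}$ is a step.*
2. *If $|n-n'|\le b^m$, then $(n_k-n'_k)_{k>m}$ consists of a possibly empty run of one nonzero value, followed by zeros.*

*Proof.* Adding 1 to an integer raises each digit in a block of least significant digits by 1 modulo $b$, and leaves the other digits unchanged.

For part 1, put $Y=\sum_{k\le L}\xi_kb^{L-k}$ and define $Y'$ likewise. Since $b^Lx\in[Y,Y+1]$ and $b^Lx'\in[Y',Y'+1]$, we have $Y-Y'\equiv0,\pm1\pmod{b^L}$. For part 2, note that $\lfloor n/b^m\rfloor$ and $\lfloor n'/b^m\rfloor$ differ by at most 1. ∎

**Lemma 4.2.** *Consider a digital $(t,d)$-sequence, a set $u\subseteq[d]$ of size $r\ge1$, and an integer $\ell>t$. There are linear forms $g_j$ and integers $p_j$, for $j\in u\cup\{0\}$, with $g_0=\sum_{j\in u}g_j$ and the following properties.*

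1. *For $j\in u$, the form $g_j$ is a combination of $c_{j,1},\dots,c_{j,p_j}$ in which $c_{j,p_j}$ has a nonzero coefficient, and $\ell-t\le p_j\le\ell$.*
2. *The first nonzero entry of $g_0$ is in column $p_0$, and $r\ell\le p_0\le r\ell+t$.*

*Proof.* The $r\ell$ rows $c_{j,k}$ with $j\in u$ and $k\le\ell$ are dependent on $\mathcal V_{r\ell-1}$. Let $g_0$ be a nontrivial combination that vanishes there, and let $g_j$ be the part that comes from $C_j$. Let $p_j\le\ell$ be the largest row index used in $g_j$, or $0$ if none is used.

Put $P=\sum_{j\in u}p_j$. The rows that are used are independent on $\mathcal V_{P+t}$, so $g_0$ does not vanish on this space. Thus $r\ell\le p_0\le P+t\le r\ell+t$. In particular $P\ge r\ell-t$, which forces $p_j\ge\ell-t$ for every $j\in u$. ∎

An *aligned block* of length $b^m$ is a set of indices of the form $\{kb^m,\dots,(k+1)b^m-1\}$. Its digit vectors form a coset of $\mathcal V_m$.

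**Lemma 4.3.** *If $\mathcal P$ consists of $N$ consecutive terms of a digital $(t,d)$-sequence, then $h(\mathcal P_u)\ll N^{-1/|u|}$.*

*Proof.* We may assume that $N$ is large. The indices contain an aligned block of length $b^m>N/(2b)$, with $m\ge t$. Put $\ell=\lfloor(m-t)/|u|\rfloor$. By linear independence, the first $\ell$ digits of the coordinates in $u$ take all possible values on this block. Hence $h(\mathcal P_u)\le b^{-\ell}$. ∎

### 4.2 The proof of Theorem 3.1

**The scrambling.** A *task* is a pair $(u,i)$ with $u\in\mathcal U$ and $i\in u\cup\{0\}$. The value $0$ stands for the index $n$, which we treat as one more coordinate. Number the tasks by $\kappa=1,\dots,K$ so that the sizes $r_\kappa$ of their sets $u$ are nondecreasing. Put
$$w=t+2,\qquad M=(dK+1)w .$$

For each task $\kappa$ and each *round* $s\in\mathbb N_0$, apply Lemma 4.2 with $\ell=Ms+\kappa w$. The resulting positions satisfy
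$$p_j-1,\ p_j\in Ms+\big((\kappa-1)w,\ \kappa w\big]\qquad(j\in u), \tag{4}$$
$$p_0,\ p_0+1\in r_\kappa Ms+\big[r_\kappa\kappa w,\ (r_\kappa\kappa+1)w\big). \tag{5}$$
The intervals in (4) are disjoint for different pairs $(\kappa,s)$. So are those in (5), because $r_\kappa\kappa$ is strictly increasing in $\kappa$ and $(r_\kappa\kappa+1)w\le M$.

Write $\eta_j=0$ if $j=i$, and $\eta_j=1$ otherwise. Start from $C_1,\dots,C_d$ and the identity matrix $T$. For every task $(u,i)$ and every round, make the following changes.

- For $j\in u$, replace row $p_j$ of $C_j$ by $g_j+\eta_jc_{j,p_j-1}$.
- Replace row $p_0$ of $T$ by the form $v\mapsto g_0(v)+\eta_0v_{p_0+1}$.

The forms $g_j$ are always computed from the original matrices. By (4) and (5), no row is replaced twice, and the rows $p_j-1$ of $C_j$ and $p_0+1$ of $T$ are never replaced.

By Lemma 4.2, the new $j$-th matrix is $L_jC_j$ with $L_j$ lower triangular, the new $T$ is upper triangular, and all diagonal entries of $L_j$ and $T$ are nonzero. Put $U=T^{-1}$, and let $(\boldsymbol x_n)$ be generated by the matrices $L_jC_jU$. Every finite part of these matrices is obtained from finite parts of the $C_j$ by Gaussian elimination.

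Fix $n\ne n'$. Let $\delta_{j,k}$ be the difference of the $k$-th digits of $x_{n,j}$ and $x_{n',j}$, and put $\delta_{0,k}=n_k-n'_k$. With $v=U(\vec n-\vec n')$ we have $\delta_{j,k}=(L_jC_jv)_k$ and $\delta_{0,k}=(Tv)_k$. Evaluating $\sum_{j\in u}g_j=g_0$ at $v$ gives, for every task and every round,
$$\sum_{j\in u}\big(\delta_{j,p_j}-\eta_j\delta_{j,p_j-1}\big)=\delta_{0,p_0}-\eta_0\delta_{0,p_0+1}. \tag{6}$$

**Proposition 4.4.** *Let $u\in\mathcal U$ have size $r$ and satisfy (3). Let $s\in\mathbb N_0$ and $L=M(s+2r+2+a)$. If $0<|n-n'|\le b^{rMs}$, then at least one of the strings $(\delta_{j,k})_{k\le L}$, $j\in u$, is not a step.*

*Proof.* Suppose that they are all steps. By Lemma 4.1, the string $(\delta_{0,k})_{k>rMs}$ is a constant run followed by zeros. So each of these $r+1$ strings changes its value at most once. By (4) and (5), all positions used by the tasks $(u,i)$ in the rounds $s,\dots,s+2r+1+a$ lie within the strings.

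Fix $i\in u\cup\{0\}$ and any $r+1$ of these rounds. In (6) for the task $(u,i)$, each of the $r$ terms with $j\ne i$ is a difference of two adjacent entries of one string. Each such term is therefore nonzero in at most one round. In some round they all vanish, and in that round (6) reads
$$\delta_{i,p_i}=0 .$$

First take $i=0$ and the rounds $s,\dots,s+r$. The shape of the string gives $\delta_{0,k}=0$ for all $k\ge p_0$. By (5),
$$\operatorname{len}(\vec n-\vec n')<rM(s+r)+M. \tag{7}$$

Next put $s'=s+r+1+a$, and for each $i\in u$ take the rounds $s',\dots,s'+r$. A step that vanishes at $p_i$ also vanishes before $p_i$. Hence $\delta_{i,k}=0$ for all $i\in u$ and $k\le Ms'$. Since the scrambled sequence satisfies (3), we get
$$\operatorname{len}(\vec n-\vec n')>rMs'-a\ge rM(s+r)+M .$$
This contradicts (7). ∎

*Proof of Theorem 3.1.* Assume statement 1, and use the scrambling above. Fix $u\in\mathcal U$ and $n\ne n'$. Let $s\ge0$ be minimal with $|n-n'|\le b^{rMs}$. The number $L$ in Proposition 4.4 then satisfies
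$$b^{-L}\ge b^{-M(2r+3+a)}\,|n-n'|^{-1/r}. \tag{8}$$
Proposition 4.4 and Lemma 4.1 give $\max_{j\in u}\|x_{n,j}-x_{n',j}\|\ge b^{-L}$. This proves statement 2.

Statement 2 implies statement 3 by Lemma 4.3.

Finally, assume statement 3. It suffices to prove (3) for the scrambled sequence. Let $v=\vec n\ne0$ satisfy the hypothesis of (3), and put $N=b^{\operatorname{len}v}$. The projections of $\boldsymbol x_n$ and $\boldsymbol x_0$ to $u$ are at distance at most $b^{-\ell}$, and $n<N$. Quasi-uniformity gives $b^{-\ell}\gg N^{-1/|u|}$, which is (3) for a suitable $a$. ∎

Part 1 of Theorem 3.2 follows from Theorem 3.1, Proposition 3.3 and Lemma 4.3.

### 4.3 The proof of the lower bounds in Theorem 2.1

Take the explicit sequence of Niederreiter type from Section 3 in dimension $\alpha d$. Scramble it as in Section 4.2, using the family of all sets
$$u^*=\{\alpha(j-1)+i: j\in u,\ 1\le i\le\alpha\},\qquad\emptyset\ne u\subseteq[d].$$
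Let $(\boldsymbol x_n)$ be obtained from the result by interlacing. By Propositions 3.3 and 3.4, it is an order $\alpha$ digital $(t,d)$-sequence for some $t$.

For each $v\in\mathcal V$, only finitely many of the original rows are nonzero at $v$. The matrices $L_j$ leave infinitely many rows unchanged. So every $x_{n,j}$ has infinitely many zero digits. In particular $\boldsymbol x_n\in[0,1)^d$, and its digits are those of the usual $b$-adic expansion.

Fix $u$ and $n\ne n'$. Choose $s$ and $L$ as in (8) for the set $u^*$, whose size is $r=\alpha|u|$. Suppose that $\|x_{n,j}-x_{n',j}\|<b^{-\alpha L}$ for all $j\in u$. By Lemma 4.1, the first $\alpha L$ digit differences in each of these coordinates form a step. Every subsequence of a step is a step. Hence the first $L$ digit differences in each component from $u^*$ form a step, contrary to Proposition 4.4. Therefore
$$\max_{j\in u}\|x_{n,j}-x_{n',j}\|\ge b^{-\alpha L}\gg|n-n'|^{-\alpha/r}=|n-n'|^{-1/|u|}.$$
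This is (2). It gives $q(\mathcal P_u)\gg N^{-1/|u|}$ for any $N$ consecutive terms. ∎

## 5 Upper bounds

### 5.1 Haar coefficients

We use the Haar coefficient method of [4] and [5, Section 4.2]. The estimates there are stated for matrices whose entry in row $k$ and column $\ell$ vanishes for $k>2\ell$. Our scrambling need not preserve this condition, so we prove the required estimate without it.

For a dyadic interval $I$ of length $2^{-j}$, $j\ge0$, let $H_I$ equal $1$ on its left half, $-1$ on its right half and $0$ elsewhere. On the additional level $j=-1$ there is the single interval $[0,1)$, with Haar function $1$. For a dyadic box $I$ of level $\boldsymbol j\in\{-1,0,1,\dots\}^d$, let $H_I$ be the tensor product of these functions. Put $j^+=\max(j,0)$ and $|\boldsymbol j|=\sum_ij_i^+$.

For a finite set $J$ of indices, define
$$\Delta_J(\boldsymbol y)=\#\{n\in J:\boldsymbol x_n\in[\boldsymbol0,\boldsymbol y)\}-|J|\,y_1\cdots y_d .$$

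**Lemma 5.1.** *Consider an order 2 digital $(t,d)$-sequence over $\mathbb F_2$ and a set $J$ of $N$ consecutive indices. Let $|\boldsymbol j|=s$. Then $|\langle\Delta_J,H_I\rangle|\ll2^{-s}$ for all boxes $I$ of level $\boldsymbol j$. For all but at most $N$ of them, $|\langle\Delta_J,H_I\rangle|\le N2^{-2s}$.*

*Proof.* Put $\varphi_I(\boldsymbol z)=\int_{[\boldsymbol z,\boldsymbol1]}H_I$. Then
$$\langle\Delta_J,H_I\rangle=\sum_{n\in J}\varphi_I(\boldsymbol x_n)-|J|\int_{[0,1]^d}\varphi_I. \tag{9}$$

For $z=\sum_kz_k2^{-k}$ write $\rho_k=(-1)^{z_k}$ and $\rho_A=\prod_{k\in A}\rho_k$. In one variable, on level $-1$,
$$\varphi_I(z)=1-z=\tfrac12\Big(1+\sum_{k\ge1}2^{-k}\rho_k\Big).$$
On a level $j\ge0$, the function $\varphi_I$ vanishes unless the first $j$ digits of $z$ are those of $I$. In that case
$$\varphi_I(z)=-2^{-j-2}\Big(1-\sum_{k\ge1}2^{-k}\rho_{j+1}\rho_{j+k+1}\Big).$$
In $d$ variables it follows that $|\varphi_I|\le2^{-s}$ and $|\int\varphi_I|\le2^{-2s}$. Each point has the leading digits of exactly one box of level $\boldsymbol j$. This proves the second claim.

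The indicator of a given string of $j$ leading digits equals $2^{-j}\sum_{A\subseteq[j]}\pm\rho_A$. So in one variable
$$\varphi_I=\sum_{k\ge0}\ \sum_{A\subseteq[j^+]}\beta_{k,A}\,\rho_{A\cup Z_k},\qquad|\beta_{k,A}|\le2^{-2j^+-k}.$$
Here $Z_0=\emptyset$. For $k\ge1$, we have $Z_k=\{j+1,j+k+1\}$ if $j\ge0$, and $Z_k=\{k\}$ if $j=-1$. In all cases $\mu_2(A\cup Z_k)\le2j^++k+2$.

First let $B$ be an aligned block of length $2^m$ with $m\ge s$. Multiply the $d$ expansions and insert the product into (9) for $B$. The constant term cancels against the integral. Any other product of signs sums to zero over $B$, unless the corresponding rows add up to zero on $\mathcal V_m$. In that case its sum is $\pm2^m$, and the order 2 property implies
$$2s+|\boldsymbol k|+2d>2m-t,$$
where $\boldsymbol k\in\mathbb N_0^d$ collects the indices $k$ of the $d$ factors.

Put $t'=\lceil t/2\rceil$. By Proposition 3.4, the $s$ rows $c_{i,k}$ with $k\le j_i^+$ have rank at least $s-t'$ on $\mathcal V_m$. For fixed $\boldsymbol k$, at most $2^{t'}$ choices of $(A_1,\dots,A_d)$ therefore contribute. Since $\sum_{|\boldsymbol k|>R}2^{-|\boldsymbol k|}\ll2^{-3R/4}$ for every real $R$, we obtain
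$$|\langle\Delta_B,H_I\rangle|\le2^{m+t'-2s}\sum_{|\boldsymbol k|>2(m-s)-t-2d}2^{-|\boldsymbol k|}\ll2^{-s}\,2^{-(m-s)/2}. \tag{10}$$

Now split $J$ into maximal aligned blocks. There are at most two of each length. By (10), those of length at least $2^s$ together contribute $\ll2^{-s}$.

The remaining indices lie in at most two aligned blocks of length $2^s$. By the rank bound with $m=s$, each of these blocks contains at most $2^{t'}$ points with the leading digits of $I$. By (9), the remaining indices contribute at most $2^{t'+1-s}+2^{s+1}2^{-2s}\ll2^{-s}$. ∎

### 5.2 The proof of the upper bounds in Theorem 2.1

By Proposition 3.4, the sequence from Section 4.3 is a digital $(t',d)$-sequence for some $t'$. Lemma 4.3, Section 4.3 and the volume bounds of Section 1 now give part 1.

Every aligned block of length $b^m$, $m\ge t'$, yields a $(t',m,d)$-net in base $b$. Such a net satisfies $b^mL_\infty\ll(m+1)^{d-1}$; see [12, Chapter 4]. For $m<t'$ this bound is trivial. Any $N$ consecutive indices split into aligned blocks, with at most $2(b-1)$ of each length. Summing over the lengths gives part 2.

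For part 3 we may assume that $p\ge2$. The sequence has order 2 by Proposition 3.4. Let $J$ be the index set of $\mathcal P$, and put
$$f_{\boldsymbol j}=\sum_{I\text{ of level }\boldsymbol j}2^{|\boldsymbol j|}\langle\Delta_J,H_I\rangle H_I .$$
Lemma 5.1 gives $\|f_{\boldsymbol j}\|_p\ll\min(1,N2^{-|\boldsymbol j|})^{1/p}$.

The Littlewood–Paley inequality for the tensor Haar system (see [5, Section 2]) states that $\|\Delta_J\|_p\ll\|(\sum_{\boldsymbol j}f_{\boldsymbol j}^2)^{1/2}\|_p$. With Minkowski's inequality in $L_{p/2}$, it yields
$$\|\Delta_J\|_p^2\ll\sum_{\boldsymbol j}\|f_{\boldsymbol j}\|_p^2\ll\sum_{s\ge0}(s+1)^{d-1}\min(1,N2^{-s})^{2/p}\ll(\log N)^d .$$
Since $L_p(\mathcal P)=\|\Delta_J\|_p/N$, the proof is complete. ∎

### 5.3 The proof of the upper bound in Theorem 3.2

Let $B$ be any power of $b$. Let $Q$ be the scalar multiple of $\prod_{j\ge2}\pi_j^{E/e_j}$ with $Q(0)=1$. Then $\deg Q=(d-1)E$ and $Q^B=Q(X^B)\equiv1\pmod{X^B}$. Since $X-1$ divides $Q$, the expression
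$$v=X^{(E-1)B}\,\frac{Q^B}{1-X}$$
is a polynomial, and $\operatorname{len}v=(dE-1)B$. Its first $EB$ coefficients are $(E-1)B$ zeros followed by $B$ ones.

Let $n$ have the digit $b-1$ in the positions $(E-1)B+2,\dots,EB$ and zeros elsewhere. Define $n'$ by $\vec n'=\vec n+v$. Then $n\ne n'$, and both are smaller than $N=b^{(dE-1)B}$.

Among the first $EB$ digits of $n'$, the only nonzero one is a $1$ in position $(E-1)B+1$. As $C_1$ is the identity matrix, this gives $|x_{n,1}-x_{n',1}|\le2b^{-EB}$.

The polynomial $v$ is divisible by $\pi_2^{EB-1}$, and by $\pi_j^{EB/e_j}$ for $j\ge3$. So for every $j\ge2$ the numbers $x_{n,j}$ and $x_{n',j}$ share their first $EB-1$ digits. Altogether
$$|\boldsymbol x_n-\boldsymbol x_{n'}|_\infty\le b^{1-EB}=b\,N^{-1/(d-1/E)} .$$
Since $B$ can be arbitrarily large, part 2 of Theorem 3.2 follows. ∎
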